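\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\phi{\varphi}
\renewcommand\rho{\varrho}
\newcommand\Con{\operatorname{Con}}
\newcommand\Conc{\operatorname{Con_c}}
\newcommand\con{\operatorname{con}}
\newcommand\Max{\operatorname{Max}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\set[1]{\{#1\}}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\filter[1]{\mathord\uparrow #1}
\newcommand\chc[1]{\mathsf C_{#1}}
\newcommand\boo[1]{\mathsf B_{#1}}
\newcommand\sdj{\textup{(SD$_\vee$)}}
\newcommand\sdm{\textup{(SD$_\wedge$)}}

\begin{document}
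\title[Congruence lattices of semidistributive lattices]{Characterizing the congruence lattices of finite semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the lattice obtained by gluing $n$ four-element Boolean lattices, one above the other, to the top of the three-element chain. By results of K.\ Adaricheva, R.\ Freese, and J.\,B.\ Nation, neither $T_0$ nor $T_1$ is a filter of the congruence lattice of a finite semidistributive lattice. We prove that a finite distributive lattice is isomorphic to the congruence lattice of a finite semidistributive lattice if and only if none of its filters is isomorphic to any $T_n$. The construction adapts G.\ Cz\'edli's method of giving a color several alter egos and then equalizing them. We also prove that every semidistributive lattice embeds into a simple semidistributive lattice. It follows that every distributive algebraic lattice with countably many compact elements, in particular every finite distributive lattice, is the congruence lattice of a locally finite semidistributive lattice.
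\end{abstract}

\subjclass{06B10, 06B15}
\keywords{Semidistributive lattice, congruence lattice, colored lattice, doubling construction, simple lattice.}
\maketitle

\section{Introduction and the main goal}

A lattice is \emph{semidistributive} if it satisfies both
\begin{align*}
a\vee b=a\vee c\ &\Longrightarrow\ a\vee(b\wedge c)=a\vee b,\tag{SD$_\vee$}\\
a\wedge b=a\wedge c\ &\Longrightarrow\ a\wedge(b\vee c)=a\wedge b.\tag{SD$_\wedge$}
\end{align*}
Free lattices, weak orders of finite Coxeter groups, and lattices of torsion classes are examples; see Freese, Je\v zek, and Nation~\cite{FJN} and Reading, Speyer, and Thomas~\cite{RST}. We write $\Con(L)$ for the congruence lattice of $L$, and $J(D)$ for the ordered set of nonzero join-irreducible elements of a finite lattice $D$. The $n$-element chain is $\chc n$, and the Boolean lattice with $k$ atoms is $\boo k$. The \emph{glued sum} $D_1\dotplus D_2$ is formed by placing $D_2$ above $D_1$ and identifying the zero of $D_2$ with the unit of $D_1$.

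\begin{definition}
A finite distributive lattice $D$ is \emph{SD-representable} if $D\cong\Con(L)$ for some finite semidistributive lattice $L$.
\end{definition}

By Dilworth's theorem, every finite distributive lattice is the congruence lattice of a finite lattice. Semidistributivity imposes restrictions, and the problem is to find all of them. We shall need the following lattices.

\begin{definition}
For $n\geq0$, let
\[
T_n:=\chc3\dotplus\underbrace{\boo2\dotplus\dots\dotplus\boo2}_{n\text{ copies}}
\qquad\text{and}\qquad Y_n:=J(T_n).
\]
So $Y_n$ is the ordinal sum of a two-element chain, at the bottom, and $n$ two-element antichains.
\end{definition}

Adaricheva, Freese, and Nation~\cite{AFN} solved the analogous problem for \sdj{} alone: there the only restriction is that $T_0$ cannot be a filter. Nation~\cite{N} took up the semidistributive case. He proved that $T_1$ cannot be a filter either and that $\chc3\dotplus\boo k$ is SD-representable for $k\geq3$, and he gave several sufficient conditions. Gr\"atzer and Nation~\cite{GN} record $T_0$ and $T_1$ as the only known minimal obstructions. A combinatorial description of $\Con(L)$ for a \emph{given} finite semidistributive $L$ is in~\cite{RST}. Our main goal is to solve the problem completely.

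\begin{theorem}[Main Theorem]\label{thmmain}
For a finite distributive lattice $D$, the following are equivalent.
\begin{enumeratei}
\item\label{ma} $D$ is SD-representable.
\item\label{mb} No filter of $D$ is isomorphic to $T_n$ for any $n\geq0$.
\item\label{mc} No up-set of $J(D)$ is isomorphic to $Y_n$ for any $n\geq0$.
\end{enumeratei}
\end{theorem}

Since $Y_n$ has a least element, only principal up-sets have to be inspected in \eqref{mc}. Also, the least element of $Y_n$ is its only element with exactly one upper cover. Hence we obtain the following.

\begin{corollary}
The lattices $T_0,T_1,T_2,\dots$ are exactly those finite distributive lattices that are not SD-representable although all their proper filters are. If $k\geq3$, then $E\dotplus\boo k$ is SD-representable for every finite distributive lattice $E$.
\end{corollary}

\subsection*{Outline}
Section~\ref{secsecond} states two further results, on infinite lattices. Section~\ref{secinformal} describes the origin of the construction and its smallest instance. Section~\ref{seccol} collects facts about colored lattices, and Section~\ref{secdouble} generalizes the doubling construction. The key step, Lemma~\ref{lemkey}, is proved in Section~\ref{secequal}, and the Main Theorem is derived from it in Section~\ref{secderive}. The results of Section~\ref{secsecond} are proved in Section~\ref{secinf}.

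\section{The Freese--Nation theorem and a second goal}\label{secsecond}

The only finite simple semidistributive lattice is $\chc2$. Freese and Nation~\cite{FN} proved that an infinite one exists. Using their lattice, Gr\"atzer and Nation~\cite{GN} represented several families of finite distributive lattices, including $T_0$ and $T_1$, as congruence lattices of infinite semidistributive lattices. Our second goal is to extend both results; the proofs do not use the lattice of~\cite{FN}.

\begin{theorem}\label{thmsimple}
Every semidistributive lattice $K$ is a sublattice of a simple semidistributive lattice. If $K$ is countable and locally finite, then the simple lattice can be chosen to have these two properties.
\end{theorem}

\begin{theorem}\label{thmcount}
Let $D$ be a distributive algebraic lattice with $|D|>1$ and with at most countably many compact elements. Then $D\cong\Con(L)$ for a countably infinite, locally finite, semidistributive lattice $L$.
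\end{theorem}

In particular, no obstruction remains for finite $D$ once $L$ is allowed to be infinite. By Wehrung~\cite{W}, some bound on the number of compact elements is necessary. We do not decide whether $\aleph_1$ would do.

\section{From the cube to the general case, an informal approach}\label{secinformal}

Nothing in this section is used in the proofs. Our guiding idea comes from Cz\'edli~\cite[Section 6]{Cz}, which builds on Gr\"atzer~\cite{G}. There, a color that has several tasks is split into \emph{alter egos}, each task is assigned to one of them, and the alter egos are then forced to generate the same congruence by means of Gr\"atzer's ``flags''. The building blocks of~\cite{Cz} are not available to us: they include finite simple lattices with more than two elements and a finite lattice whose congruence lattice is $T_0$. We keep the strategy but equalize in a different way.

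Let $a_1,a_2,a_3$ be the atoms of $\boo3$, and let $m_r$ be the complement of $a_r$. The six edges $[a_r,m_s]$, $r\neq s$, form a hexagon. Doubling all of them independently creates six new colors and turns each of the six middle elements into a square. Instead, call the six new colors alternately upper and lower, and turn each middle element into a three-element chain, with the upper color above the lower one. Then, over a coatom, collapsing the upper edge collapses the lower edge, and over an atom it is the other way round. Going around the hexagon, we see that the six colors have become alter egos of a single color. The resulting 20-element lattice is semidistributive, and its congruence lattice is $\chc2\dotplus\boo3$.

If the cube is replaced by a lattice $K$ that maps onto it, then we want the new color to be below \emph{every} color of $K$. For each such comparability, we insert into the hexagon a detour of further alter egos. There is room for these detours when there are at least three maximal colors. With exactly two maximal colors, the lattice is essentially a horizontal sum, and this is the source of the lattices $T_n$.

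\section{Colored lattices}\label{seccol}

All lattices in this section are finite. We use the standard facts that homomorphic images of finite semidistributive lattices are semidistributive (see, for example, \cite{RST}) and that $\Con(A\times B)\cong\Con(A)\times\Con(B)$.

Let $P$ be a finite ordered set. A \emph{$P$-colored lattice} is a lattice $L$ together with an order isomorphism $J(\Con(L))\to P$. The \emph{color} of a prime interval $[p,q]$ is the image of $\con(p,q)$; by \cite[Lemma 4.1]{Cz}, this amounts to a coloring in the sense of that paper. The congruences of $L$ correspond to the down-sets of $P$. For an up-set $U$ of $P$, let $L_U$ be the quotient of $L$ by the congruence corresponding to $P\setminus U$. It is $U$-colored in the natural way, and $(L_U)_V=L_V$ for up-sets $V\subseteq U$.

The first lemma plays the role that the gluing of quasi-colorings has in \cite[Lemma 4.3]{Cz}. We use pullbacks because they preserve semidistributivity.

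\begin{lemma}\label{lempull}
Let $U_1$ and $U_2$ be up-sets of $P$, and let $V=U_1\cap U_2$. For $i\in\set{1,2}$, let $L_i$ be a $U_i$-colored semidistributive lattice. If $(L_1)_V\cong(L_2)_V$ as colored lattices, then there is a $(U_1\cup U_2)$-colored semidistributive lattice $L$ such that $L_{U_i}\cong L_i$ as colored lattices for both $i$.
\end{lemma}

\begin{proof}
Identify $(L_1)_V$ and $(L_2)_V$ with a colored lattice $K$, and let $f_i\colon L_i\to K$ be the natural maps. Then $L:=\set{\pair{b_1}{b_2}:f_1(b_1)=f_2(b_2)}$ is a subdirect product of $L_1$ and $L_2$, so it is semidistributive. The projection kernels $\alpha_1$ and $\alpha_2$ meet in $0$, and their join is the kernel of $L\to K$.

For $\alpha\in\Con(L)$, let $J_\alpha:=\set{\beta\in J(\Con(L)):\beta\nleq\alpha}$. This is an up-set, and by distributivity, $\beta\mapsto(\beta\vee\alpha)/\alpha$ is an order isomorphism from $J_\alpha$ onto $J(\Con(L/\alpha))$. Thus we have isomorphisms $J_{\alpha_i}\to U_i$. On $J_{\alpha_1}\cap J_{\alpha_2}=J_{\alpha_1\vee\alpha_2}$, both coincide with the isomorphism onto $V$ given by the coloring of $K$. Since $J_{\alpha_1}\cup J_{\alpha_2}=J(\Con(L))$, their union is a bijection $J(\Con(L))\to U_1\cup U_2$. On either side, any two comparable elements belong to one of the two up-sets, so this bijection is an order isomorphism.
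\end{proof}

The next two lemmas are folklore. If $F_1,\dots,F_k$ are all the prime filters of $L$, then let
\begin{equation}\label{eqrho}
\rho\colon L\to\set{0,1}^k
\end{equation}
be the homomorphism whose $r$-th coordinate is the characteristic function of $F_r$.

\begin{lemma}\label{lemprime}
Let $L$ be semidistributive with $|L|>1$. Then $\set0$ and $\set1$ are blocks of $\ker\rho$, and the kernels of the $k$ coordinates of $\rho$ are exactly the coatoms of $\Con(L)$. Hence, if $L$ is $P$-colored, then $k=|\Max(P)|$ and $L/\ker\rho=L_{\Max(P)}$.
\end{lemma}

\begin{proof}
If $a$ is an atom, then $\filter a$ is a prime filter by \sdm. So every nonzero element belongs to some $F_r$ and, dually, every element other than $1$ lies outside some $F_r$. The same argument applies to the simple quotients of $L$, so these have two elements.
\end{proof}

For disjoint lattices $A$ and $B$, the \emph{horizontal sum} $N(A,B)$ is $A\cup B$ with a new $0$ and a new $1$, where the elements of $A$ are incomparable with those of $B$.

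\begin{lemma}\label{lemhor}
If $A$ and $B$ are semidistributive, then so is $N(A,B)$, and
\[\Con(N(A,B))\cong(\Con(A)\times\Con(B))\dotplus\boo2.\]
\end{lemma}

\begin{proof}
Let $a\vee b=a\vee c$. If this join is not $1$, then $a,b,c$ all lie in $A\cup\set0$ or all lie in $B\cup\set0$. If it is $1$ and, say, $a\in A$, then $b$, $c$, and $b\wedge c$ are in $B\cup\set1$. The case $a\in\set{0,1}$ is trivial. This proves \sdj, and \sdm{} is dual.

Let $\beta$ be the congruence with blocks $\set0$, $A$, $B$, $\set1$. Then $\ideal\beta\cong\Con(A)\times\Con(B)$ and $\filter\beta\cong\boo2$. If $\theta\nleq\beta$, then, up to symmetry and duality, $\theta$ collapses $[0,0_A]$. Joining with $0_B$, we see that it collapses $B\cup\set1$. Meeting with $1_A$, we see that it collapses $A\cup\set0$. Hence $\theta\geq\beta$.
\end{proof}

\section{Doubling several intervals at once}\label{secdouble}

In this section, $K$ is an arbitrary lattice, possibly infinite.

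\begin{definition}
A \emph{scheme} over $K$ is a finite ordered set $X$ without three-element chains, together with an interval $[u_z,v_z]$ of $K$ for each $z\in X$, such that
\begin{equation}\label{eqscheme}
y<x\text{ in }X\quad\text{implies that}\quad u_y=u_x\ \text{ or }\ v_y=v_x.
\end{equation}
For $w\in K$, let $X_w:=\set{z\in X:u_z\leq w\leq v_z}$. We define
\[K[X]:=\set{\pair wS: w\in K\text{ and }S\text{ is a down-set of }X_w},\]
and we let
\begin{equation}\label{eqorder}
\pair wS\leq\pair{w'}{S'}\iff w\leq w'\ \text{ and }\ S\cap X_{w'}\subseteq S'.
\end{equation}
The element $\pair wS$ is said to be \emph{over} $w$.
\end{definition}

For $|X|=1$, this is the doubling construction of Day~\cite{Day}. If $w\leq w'\leq w''$, then $X_w\cap X_{w''}\subseteq X_{w'}$, so \eqref{eqorder} is an ordering. The inclusion in \eqref{eqorder} says that $S$ is disjoint from $X_{w'}\setminus S'$. Hence $\pair wS\mapsto\pair w{X_w\setminus S}$ is a dual isomorphism from $K[X]$ onto the ordered set constructed from the duals of $K$ and $X$. This allows us to argue by duality.

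For $z\in X$, let
\[
e_z:=\pair{u_z}{\set{z'\in X_{u_z}:z'\leq z}}\quad\text{and}\quad
f_z:=\pair{u_z}{\set{z'\in X_{u_z}:z'<z}}.
\]
It is immediate from \eqref{eqorder} that
\begin{equation}\label{eqez}
\text{if }z\in X_w,\text{ then }\ e_z\leq\pair wS\iff z\in S.
\end{equation}

\begin{lemma}\label{lemlattice}
$K[X]$ is a lattice, and $\pi\colon K[X]\to K$, $\pair wS\mapsto w$, is a surjective homomorphism. Joins are given by $\pair{w_1}{S_1}\vee\pair{w_2}{S_2}=\pair tR$, where
\begin{equation}\label{eqjoin}
t=w_1\vee w_2\text{ and $R$ is the down-set of $X_t$ generated by }(S_1\cup S_2)\cap X_t.
\end{equation}
If $K$ is semidistributive, then so is $K[X]$.
\end{lemma}

\begin{proof}
Clearly, $\pair tR$ is an upper bound. Let $\pair{t'}{R'}$ be another one; then $t\leq t'$. Take $y\in R\cap X_{t'}$, and choose $i$ and $x\in S_i\cap X_t$ with $y\leq x$. If $u_y=u_x$, then $u_y\leq w_i\leq t\leq v_y$. So $y\in X_{w_i}$, whence $y\in S_i$ and $y\in R'$. Otherwise $v_y=v_x$ by \eqref{eqscheme}, and $u_x\leq t\leq t'\leq v_x$. So $x\in X_{t'}$, whence $x\in R'$ and again $y\in R'$. This proves \eqref{eqjoin}. Meets exist by duality, and $\pi$ preserves both operations.

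Now let $K$ be semidistributive, and let $a\vee b=a\vee c=\pair tR$ in $K[X]$. By \sdj{} in $K$, the element $d:=a\vee(b\wedge c)$ is of the form $\pair t{R'}$ with $R'\subseteq R$. Let $z$ be a maximal element of $R$. By \eqref{eqjoin}, applied to both joins, $z$ belongs to the second component of $a$, or to those of both $b$ and $c$. By \eqref{eqez}, $e_z\leq a$ or $e_z\leq b\wedge c$. Thus $e_z\leq d$, that is, $z\in R'$. Therefore $R'=R$, which proves \sdj. The law \sdm{} follows by duality.
\end{proof}

The elements over $w$ form an interval, isomorphic to the lattice of down-sets of $X_w$. Its prime intervals are of the form $[\pair wS,\pair w{S\cup\set z}]$ with $z\notin S$; we call these \emph{$z$-edges}. Here $f_z\leq\pair wS$, and so \eqref{eqez} shows that the $z$-edge $[f_z,e_z]$ transposes up to every $z$-edge. Hence all $z$-edges generate the same congruence, which we denote by $\theta_z$. Considering a maximal chain, we obtain that
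\begin{equation}\label{eqedge}
\text{if }S\subseteq S'\text{ and }z\in S'\setminus S,\text{ then }\con(\pair wS,\pair w{S'})\geq\theta_z.
\end{equation}
Also, $\ker\pi=\bigvee_{z\in X}\theta_z$.

Next, we define \emph{arrows} between comparable elements $y<x$ of $X$. Each arrow has a \emph{trigger}, which is a pair of elements of $K$.
\begin{itemize}
\item If $v_x=v_y$ and $u_y\nleq u_x$, then $x\to y$, with trigger $\pair{u_x\wedge u_y}{u_y}$.
\item If $u_x=u_y$ and $v_y\nleq v_x$, then $y\to x$, with trigger $\pair{v_x}{v_x\vee v_y}$.
\end{itemize}

\begin{lemma}\label{lemarrow}
Let $z\to z'$ be an arrow with trigger $\pair pq$. Then
\begin{enumeratei}
\item\label{ara} $\theta_z\geq\theta_{z'}$, and
\item\label{arb} if a congruence $\theta$ of $K[X]$ identifies an element over $p$ with an element over $q$, then $\theta\geq\theta_{z'}$.
\end{enumeratei}
\end{lemma}

\begin{proof}
The two kinds of arrows are dual to each other, so we consider only $x\to y$ with $y<x$. Since $y$ is minimal in $X$, we have $e_y=\pair{u_y}{\set y}$ and $f_y=\pair{u_y}\emptyset$. Let $t:=u_x\vee u_y$. As $t\leq v_x=v_y$, both $x$ and $y$ are in $X_t$.

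The second component of $e_x\vee f_y$ contains $x$, so it contains $y$. The second component of $f_x$ consists of minimal elements of $X$. Hence, by \eqref{eqjoin}, that of $f_x\vee f_y$ is a subset of $X_{u_x}$, and it does not contain $y$ because $u_y\nleq u_x$. Both joins are over $t$, and $\theta_x$ identifies them. So \eqref{ara} follows from \eqref{eqedge}.

To prove \eqref{arb}, note that $p=u_x\wedge u_y<u_y=q$. Meeting the two given elements with $f_y$, we obtain an element $a$ over $p$ with $a\equiv f_y\pmod\theta$. We have seen that $e_y\leq f_y\vee e_x$. Therefore
\[b:=(a\vee e_x)\wedge e_y\equiv(f_y\vee e_x)\wedge e_y=e_y\pmod\theta.\]
The element $b$ is over $u_x\wedge u_y=p$. Since $b\leq e_y$ and $y\notin X_p$, \eqref{eqorder} gives that $b\leq f_y$. So $\theta$ collapses $[f_y,e_y]$.
\end{proof}

\section{Equalizing the alter egos}\label{secequal}

\begin{lemma}\label{lemkey}
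Let $K$ be a finite semidistributive lattice with exactly $k\geq3$ prime filters, and assume that the map $\rho\colon K\to\set{0,1}^k$ of \eqref{eqrho} is surjective. Then there is a finite semidistributive lattice $L$ with a least nonzero congruence $\mu$ such that $L/\mu\cong K$.
\end{lemma}

\begin{proof}
Let $a_r$ be the least element of the prime filter $F_r$, and let $m_r$ be the largest element of $K\setminus F_r$. Every $w\in K$ satisfies exactly one of $a_r\leq w$ and $w\leq m_r$. Since $\rho$ is surjective, $a_r\leq m_s$ for $r\neq s$. A nonzero $w\leq a_r$ belongs to some $F_s$ by Lemma~\ref{lemprime}; then $s=r$ and $w=a_r$. So the $a_r$ are distinct atoms and, dually, the $m_r$ are distinct coatoms.

Define a directed graph $\Gamma$ with two vertices, $x(u,v)$ and $y(u,v)$, for each pair $u\leq v$ in $K$, and with the arrows
\[
x(u,v)\to y(u',v)\ \text{ if }u'\nleq u,\qquad\quad
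y(u,v)\to x(u,v')\ \text{ if }v\nleq v'.
\]
We write $z\sim z'$ if each of $z$ and $z'$ can be reached from the other by a directed walk. For $r\neq s$, let $x_{rs}:=x(a_r,m_s)$ and $y_{rs}:=y(a_r,m_s)$. Let $X$ be the $\sim$-class of $x_{12}$.

Assign the interval $[u,v]$ to $x(u,v)$ and to $y(u,v)$. For an $x$-vertex $x\in X$ and a $y$-vertex $y\in X$, let $y<x$ if they are joined by an arrow in either direction; there are no other strict comparabilities. Then $X$ is a scheme over $K$, and the arrows of $\Gamma$ within $X$ are arrows in the sense of Section~\ref{secdouble}. By Lemma~\ref{lemlattice}, $L:=K[X]$ is a finite semidistributive lattice, and $L/\mu\cong K$ for $\mu:=\ker\pi$. By Lemma~\ref{lemarrow}\eqref{ara}, all the congruences $\theta_z$ are equal. Hence
\begin{equation}\label{eqalter}
\theta_z=\mu\neq0\quad\text{for every }z\in X.
\end{equation}

For distinct $r,s,t$, the graph $\Gamma$ contains the hexagon
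\begin{equation}\label{eqhex}
x_{rs}\to y_{ts}\to x_{tr}\to y_{sr}\to x_{st}\to y_{rt}\to x_{rs}.
\end{equation}
We claim that, for all $s\neq t$,
\begin{equation}\label{eqbasic}
x_{st}\sim y_{ts},\quad\text{and at least one of $x_{st}$ and $x_{ts}$ is in $X$.}
\end{equation}
The first part is clear from \eqref{eqhex}. If $k=3$, then \eqref{eqhex} shows that $x_{12},x_{31},x_{23}\in X$, as required. Let $k\geq4$. For distinct $s,t,t'$, choose a fourth index $r$. Then \eqref{eqhex} gives that $x_{st}\sim x_{rs}\sim x_{st'}$ and $x_{ts}\sim x_{sr}\sim x_{t's}$. So changing one subscript does not change the $\sim$-class, and all the $x_{st}$ are in $X$. This proves \eqref{eqbasic}.

It remains to show that every nonzero $\theta\in\Con(L)$ satisfies $\theta\geq\mu$. Pick $b<c$ in $L$ with $b\equiv c\pmod\theta$, and let $p:=\pi(b)$ and $q:=\pi(c)$. If $p=q$, then \eqref{eqedge} and \eqref{eqalter} apply. So let $p<q$. There are three cases.

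First, assume that $\rho(p)\neq\rho(q)$, so $a_r\leq q$ and $a_r\nleq p$ for some $r$. Meeting $b$ and $c$ with $\pair{a_r}\emptyset$, we see that $\theta$ identifies an element over $0$ with an element over $a_r$. By \eqref{eqbasic}, there are distinct $s,t$, both different from $r$, with $x_{st}\in X$. By \eqref{eqhex}, the arrow $x_{st}\to y_{rt}$ lies in $X$, and its trigger is $\pair0{a_r}$. Hence $\theta\geq\mu$ by Lemma~\ref{lemarrow}\eqref{arb} and \eqref{eqalter}.

In the other two cases, $\rho(p)=\rho(q)$, so $p\neq0$ and $q\neq1$ by Lemma~\ref{lemprime}. Since $k\geq3$, the vector $\rho(p)$ has two coordinates equal to $0$ or two coordinates equal to~$1$.

Second, assume that $q\leq m_s\wedge m_t$ with $s\neq t$. Then $a_t\nleq q$, and $p\nleq a_t$ because $p\notin\set{0,a_t}$. So $\Gamma$ contains the walk
\[
x_{ts}\to y(p,m_s)\to x(p,m_t)\to y(q,m_t)\to x(q,m_s)\to y_{ts}.
\]
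Interchanging $s$ and $t$, we obtain a walk from $x_{st}$ to $y_{st}$. Since $y_{ts}\sim x_{st}$ and $y_{st}\sim x_{ts}$, both walks lie in one $\sim$-class, which is $X$ by \eqref{eqbasic}. The trigger of the arrow $x(p,m_t)\to y(q,m_t)$ is $\pair pq$. Hence $\theta\geq\mu$, as before.

Third, assume that $a_s\vee a_t\leq p$ with $s\neq t$. Then $p\nleq m_t$, and $m_t\nleq q$ because $q\notin\set{m_t,1}$. So $\Gamma$ contains the walk
\[
y_{st}\to x(a_s,q)\to y(a_t,q)\to x(a_t,p)\to y(a_s,p)\to x_{st}
\]
and, by symmetry, a walk from $y_{ts}$ to $x_{ts}$. Again, both lie in $X$ by \eqref{eqbasic}. The trigger of $y(a_t,q)\to x(a_t,p)$ is $\pair pq$, and so $\theta\geq\mu$.
\end{proof}

\section{Deriving the Main Theorem from Lemma~\ref{lemkey}}\label{secderive}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Up to isomorphism, the filters of $D$ are the lattices of down-sets of the up-sets of $J(D)$. Hence \eqref{mb} and \eqref{mc} are equivalent.

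Next, we prove that \eqref{ma} implies \eqref{mb}; the cases $n=0$ and $n=1$ are due to \cite{AFN} and \cite{N}. A filter of $\Con(L)$ is the congruence lattice of a quotient of $L$, so it suffices to show that no $T_n$ is SD-representable. Suppose that $\Con(L)\cong T_n$, where $L$ is finite and semidistributive and $n$ is as small as possible. We apply Lemma~\ref{lemprime}. If $n=0$, then $k=1$ and $|L|=2$, a contradiction. So $n\geq1$ and $k=2$. At least one of the sublattices $A:=\rho^{-1}(0,1)$ and $B:=\rho^{-1}(1,0)$ is nonempty, say $A$.

Assume that $B=\emptyset$, so $L=\set0\cup A\cup\set1$. If $|A|=1$, then $\Con(L)\cong\boo2\ncong T_n$. If $|A|>1$, then $A$ has a prime filter $F$, and $L$ has the three prime filters $\set1$, $F\cup\set1$, and $A\cup\set1$, contradicting $k=2$. Therefore $B\neq\emptyset$ and $L=N(A,B)$. By Lemma~\ref{lemhor}, $\Con(A\times B)\dotplus\boo2\cong T_n$. Hence $\Con(A\times B)\cong T_{n-1}$, contradicting the choice of $n$.

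Finally, we prove that \eqref{mc} implies \eqref{ma}. Let $P$ be a finite ordered set with no up-set isomorphic to any $Y_n$. We show by induction on $|P|$ that there is a finite $P$-colored semidistributive lattice. The case $P=\emptyset$ is trivial. Let $M:=\Max(P)$, and let $M(x):=M\cap\filter x$ for $x\in P$. Then
\begin{equation}\label{eqtwo}
|M(x)|\geq2\quad\text{for all }x\in P\setminus M,
\end{equation}
since a maximal counterexample $x$ would satisfy $\filter x\cong Y_0$.

We construct $U$-colored semidistributive lattices $L$ for larger and larger up-sets $U\supseteq M$, in such a way that $L_M$ is always the Boolean lattice $\set{0,1}^M$ with its obvious coloring. We start with $U=M$ and $L=\set{0,1}^M$. Each step is an application of Lemma~\ref{lempull}, which does not change $L_M$.

First, we go through the two-element subsets $\set{a,b}$ of $M$ for which
\[P_{ab}:=\set{x\in P:M(x)=\set{a,b}}\]
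is nonempty. By \eqref{eqtwo}, $W:=P_{ab}\cup\set{a,b}$ is an up-set of $P$. An up-set of $P_{ab}$ isomorphic to $Y_n$ would form, together with $a$ and $b$, an up-set of $P$ isomorphic to $Y_{n+1}$. So the induction hypothesis yields a $P_{ab}$-colored semidistributive lattice $A$. By Lemma~\ref{lemhor}, $L':=N(A,\chc1)$ is a $W$-colored semidistributive lattice. We have $U\cap W=\set{a,b}$, and both $L_{\set{a,b}}$ and $L'_{\set{a,b}}$ are squares colored by $a$ and $b$. Thus Lemma~\ref{lempull} allows us to pass from $U$ to $U\cup W$.

After these steps, $|M(x)|\geq3$ for every $x\in P\setminus U$. As long as $U\neq P$, choose a maximal element $x$ of $P\setminus U$, and let $V:=U\cap\filter x=\filter x\setminus\set x$ and $K:=L_V$. Then $\Max(V)=M(x)$ and $K_{M(x)}=(L_M)_{M(x)}\cong\set{0,1}^{M(x)}$. By Lemma~\ref{lemprime}, $K$ satisfies the assumptions of Lemma~\ref{lemkey} with $k=|M(x)|$. Let $L'$ and $\mu$ be given by that lemma. Since $\mu$ is the least nonzero congruence, $J(\Con(L'))$ is obtained from $J(\Con(K))$ by adding $\mu$ as a new least element. Giving $\mu$ the color $x$, we turn $L'$ into a $\filter x$-colored lattice with $L'_V\cong K$ as colored lattices. So Lemma~\ref{lempull} allows us to pass from $U$ to $U\cup\set x$. After finitely many steps, $U=P$.
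\end{proof}

\section{Taking care of infinite lattices}\label{secinf}

So far, new colors have been placed below old ones. Now we need a flag that equalizes colors of a \emph{given} lattice. As in \cite{Cz}, it will be attached by gluing. The following lemma gives conditions under which this preserves semidistributivity.

\begin{lemma}\label{lemglue}
Let $H$ be a finite semidistributive lattice with an interval $C=[p,q]$ such that
\begin{enumeratei}
\item\label{ga} $p\in J(H)$,
\item\label{gb} every element of $\ideal q$ is comparable with $p$, and
\item\label{gc} the map $a\mapsto a\wedge q$ preserves joins on $\filter p$.
\end{enumeratei}
Let $Q$ be a semidistributive lattice that has $C$ as a filter, with $H\cap Q=C$. Then $M:=H\cup Q$ can be ordered so that it is a semidistributive lattice with sublattices $H$ and $Q$. Furthermore, for $a\in H\setminus C$ and $b\in Q$, we have $a<b$ if $a<p$, and $a\vee b\geq p$ otherwise. If $Q$ is locally finite, then so is $M$.
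\end{lemma}

\begin{proof}
Define $\phi\colon M\to H$ by $\phi(a):=a$ for $a\in H$ and $\phi(a):=a\vee_Qp$ for $a\in Q$. Note that $\phi(a)\in C$ if and only if $a\in Q$. Keep the ordering of $Q$, and for $\set{a,b}\nsubseteq Q$, let $a\leq b$ mean that $\phi(a)\leq_H\phi(b)$. Since $C$ is convex in $H$, this is an ordering. It extends that of $H$, the map $\phi$ is order-preserving, and $a\leq\phi(a)$ for all $a$. By \eqref{gb}, an element $a\notin Q$ is below some element of $Q$ if and only if $a<p$, and then it is below all of them. It follows that joins and meets in $Q$ remain joins and meets in $M$. We claim that, for $a\in M\setminus Q$ and $b\in M$,
\begin{align}
a\vee b&=\begin{cases}b,&\text{if $a<p$ and $b\in Q$,}\\ a\vee_H\phi(b),&\text{otherwise,}\end{cases}\label{eqMj}\\
a\wedge b&=\begin{cases}(a\wedge_Hq)\wedge_Qb,&\text{if $a>p$ and $b\in Q$,}\\ a\wedge_H\phi(b),&\text{otherwise.}\end{cases}\label{eqMm}
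\end{align}
In the second case of \eqref{eqMj}, $a\vee_H\phi(b)\notin C$ by \eqref{ga} and \eqref{gb}, so this element is below every upper bound of $\set{a,b}$. In the first case of \eqref{eqMm}, a lower bound of $\set{a,b}$ is either below all of $Q$, or it is an element $c\in Q$ with $c\leq\phi(c)\leq a\wedge_Hq$. In the second case, $a\wedge_H\phi(b)$ is a lower bound, because it is not in $C$ if $b\in Q$. Moreover, every lower bound $c$ satisfies $c\leq\phi(c)\leq a\wedge_H\phi(b)$. This proves the formulas.

So $M$ is a lattice with sublattices $H$ and $Q$, and $\phi$ preserves joins. If $Q_0$ is a sublattice of $Q$ that includes $C$, then $H\cup Q_0$ is a sublattice of $M$; this proves the statement on local finiteness. Only semidistributivity remains.

The set $F:=Q\cup\set{a\in H:a\geq p}$ is a filter of $M$, and $Q$ is an ideal of $F$. By \eqref{gc} and \eqref{eqMj}, the map $\psi\colon F\to Q$, $a\mapsto a\wedge q$, is a lattice homomorphism. Call $\set{b,c}$ \emph{special} if $b,c\in F$ and at least one of them is in $Q$. In this case $b\wedge c\in Q$. If $\set{b,c}$ is not special, then $b\wedge c=\phi(b)\wedge\phi(c)\in H$ by \eqref{eqMm}.

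To prove \sdj, let $a\vee b=a\vee c=t$ and $d:=a\vee(b\wedge c)$. Then $d\vee b=d\vee c=t$. Assume that $\set{b,c}$ is special, say $b\in Q$. Then $d\in F$, and \sdj{} in $Q$ gives that
\[b\leq\psi(d)\vee b=\psi(d)\vee(b\wedge\psi(c))\leq d,\]
whence $d=t$. If $\set{b,c}$ is not special, then \sdj{} in $H$ gives that $\phi(d)=\phi(t)$. For $t\notin Q$, this means that $d=t$. If $t\in Q$, then $d\in Q$, and one of $b$ and $c$ is outside $Q$. That element is below all of $Q$, and so $d=t$ again.

To prove \sdm, let $a\wedge b=a\wedge c=e$ and $d:=a\wedge(b\vee c)\geq e$. If $e\notin Q$, then neither $\set{a,b}$ nor $\set{a,c}$ is special, and \sdm{} in $H$ gives that
\[d\leq\phi(d)\leq\phi(a)\wedge(\phi(b)\vee\phi(c))=e.\]
If $e\in Q$, then $a,b,c\in F$, and $\psi(d)=e$ by \sdm{} in $Q$. This settles the case $d\in Q$. If $d\notin Q$, then $a\notin Q$ and, say, $b\notin Q$. So $e=a\wedge b\in H\cap Q=C$, and $c\geq e\geq p$ gives that $c\in H$. Thus $a,b,c\in H$, and $d=e$ by \sdm{} in $H$.
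\end{proof}

\begin{lemma}\label{lemflag}
Let $K$ be a semidistributive lattice, and let $c<d$ in $K$. Then $K$ is a sublattice of a semidistributive lattice $M$ such that $\con_M(c,d)$ collapses all of $K$. If $K$ is countable and locally finite, then so is $M$.
\end{lemma}

\begin{proof}
First, we construct a lattice $H$ that does not depend on $K$. In the distributive lattice $G:=\set{0,1,2,3,4}\times\set{0,1,2}$, let
\[g_0=(1,0),\ \ g_1=(2,0),\ \ g_2=(0,1),\qquad h_0=(4,1),\ \ h_1=(3,1),\ \ h_2=(2,2),\]
with subscripts taken modulo $3$. Then $g_i\leq h_j$, $g_{i+1}\nleq g_i$, and $h_i\nleq h_{i+1}$ for all $i,j$. Let $X$ consist of the elements $x_i$ with intervals $[g_i,h_i]$, the elements $y_i$ with intervals $[g_{i+1},h_i]$, and an element $x'$ with interval $[g_1,h_0]$. Its strict comparabilities are $y_i<x_i$, $y_i<x_{i+1}$, and $y_0<x'$. This is a scheme over $G$ with arrows $x_i\to y_i\to x_{i+1}$. So $H:=G[X]$ is semidistributive, and $\theta_{y_0}=\theta_{y_2}$ by Lemma~\ref{lemarrow}. Let
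\[p:=\pair{g_1}\emptyset,\qquad p':=e_{y_0}=\pair{g_1}{\set{y_0}},\qquad q:=e_{x'}=\pair{g_1}{\set{y_0,x'}}.\]
Then $C:=[p,q]$ is the chain $p\prec p'\prec q$.

We check the assumptions of Lemma~\ref{lemglue}. The elements less than $p$ are over $\ideal{g_0}$, and $p\neq0$, so $p\in J(H)$. If $\pair wS\leq q$ and $w<g_1$, then $y_0,x'\notin X_w$, whence $\pair wS<p$. Finally, let $z\in\set{y_0,x'}$. An element $\pair wS\geq p$ is not above $e_z$ if and only if $w\leq h_0$ and $z\notin S$. By \eqref{eqjoin}, such elements are closed under joins. So $p'$ and $q$ are join-prime in $\filter p$, which gives \ref{lemglue}\eqref{gc}.

Let $f:=f_{y_2}=\pair{g_0}\emptyset$ and $e:=e_{y_2}=\pair{g_0}{\set{y_2}}$. Since $\theta_{y_0}=\theta_{y_2}$ and $y_2\in X_{g_1}$,
\begin{equation}\label{eqreturn}
\pair fe\in\con_H(p,p'),\qquad f<p,\qquad e\nleq q.
\end{equation}

Now we turn to $K$. Adding bounds preserves semidistributivity, so we can assume that $K$ is bounded. Let $Z=\set{y<x}$ be the scheme over $K$ in which the intervals of $x$ and $y$ are $[c,1]$ and $[d,1]$, respectively, and let $Q:=K[Z]$. The map $w\mapsto\pair w\emptyset$ identifies $K$ with the ideal $\ideal{\pair1\emptyset}$ of $Q$. The filter $\filter{\pair1\emptyset}$ is a three-element chain whose lower edge is a $y$-edge. We identify this filter with $C$, so that $p=1_K$. The arrow $x\to y$ has trigger $\pair cd$, so $\con_Q(c,d)$ collapses $[p,p']$ by Lemma~\ref{lemarrow}\eqref{arb}.

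Let $M=H\cup Q$ be given by Lemma~\ref{lemglue}, and let $\theta:=\con_M(c,d)$. Then $\theta$ collapses $[p,p']$, and \eqref{eqreturn} yields that
\[0_K=f\vee0_K\equiv e\vee0_K\pmod\theta,\qquad\text{where}\quad e\vee0_K\geq p=1_K.\]
So $\theta$ collapses $K$. Since there are at most three elements of $Q$ over each element of $K$, countability and local finiteness pass from $K$ to $Q$, and then to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsimple}]
We can assume that $|K|>1$. Well-order the pairs $c<d$ of $K$, in order type at most $\omega$ if $K$ is countable. For each of them in turn, apply Lemma~\ref{lemflag} to the lattice constructed so far, and take unions at limit stages. We obtain a semidistributive extension $K'$ of $K$ such that $\con_{K'}(c,d)$ collapses $K$ for all $c<d$ in $K$. The union of $K\subseteq K'\subseteq K''\subseteq\cdots$ is simple and semidistributive. It is countable and locally finite if $K$ is.
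\end{proof}

The last proof is a standard lifting argument; compare Goodearl and Wehrung~\cite{GW}, where it is discussed, following G.\,M.\ Bergman, for ideal lattices of rings. We use the following result of Bulman-Fleming and McDowell~\cite{BM}; see also~\cite{GW}.
\begin{equation}\label{eqBM}
\parbox{10.3cm}{Every countable distributive $\set{\vee,0}$-semilattice is the direct limit of a sequence of finite Boolean $\set{\vee,0}$-semilattices and $\set{\vee,0}$-homomorphisms.}
\end{equation}
For a finite distributive lattice $D$, this is obvious: repeat the map $A\mapsto\ideal A$ on the power set of $J(D)$.

\begin{proof}[Proof of Theorem~\ref{thmcount}]
By \eqref{eqBM}, the semilattice of compact elements of $D$ is the direct limit of a sequence of $\set{\vee,0}$-homomorphisms $\sigma_n\colon2^{I_n}\to2^{I_{n+1}}$, where the sets $I_n$ are finite. Using Theorem~\ref{thmsimple}, we choose countably infinite, locally finite, simple semidistributive lattices $S_{n,i}$ for $i\in I_n$, by induction on $n$, together with embeddings
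\[\prod\set{S_{n,i}:i\in I_n,\ j\in\sigma_n(\set i)}\longrightarrow S_{n+1,j}\qquad(j\in I_{n+1}).\]
Here an empty product is a one-element lattice; to make the simple lattice infinite, we multiply by a countably infinite chain before applying the theorem.

Let $L_n:=\prod_{i\in I_n}S_{n,i}$. Composing projections with these embeddings, we obtain a homomorphism $\tau_n\colon L_n\to L_{n+1}$. Since the factors are simple, the semilattice $\Conc(L_n)$ of compact congruences can be identified with $2^{I_n}$. If two elements of $L_n$ differ exactly in coordinate $i$, then their $\tau_n$-images differ exactly in the coordinates belonging to $\sigma_n(\set i)$. Hence $\Conc(\tau_n)=\sigma_n$.

The direct limit $L$ of the lattices $L_n$ is countable, locally finite, and semidistributive. The functor $\Conc$ preserves direct limits, so $\Conc(L)$ is isomorphic to the semilattice of compact elements of $D$. Therefore $\Con(L)\cong D$. Finally, $|L|>1$, so some limit map $L_n\to L$ is not constant on a copy of some factor $S_{n,i}$. By simplicity, it is injective on this copy, and so $L$ is infinite.
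\end{proof}

\end{document}
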